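\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}

\title[The logarithmic Torelli problem on surfaces]{The logarithmic Torelli problem on smooth projective surfaces}
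\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth curves $D$ on an arbitrary smooth projective surface $X$, with $D^2>0$ and $K_X+D$ big, that are not determined by the bundle $\Omega_X^1(\log D)$. Up to blow-ups of a specified kind, they are cyclic covers lying on cones, and preimages of tangent lines to a conic under abelian covers of the plane branched along other tangent lines. In the same range we solve the Torelli problem for generalized logarithmic sheaves, and we show that blowing up one general point always restores the Torelli property. The main step is an integrability theorem for isomorphisms between logarithmic bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal crossing divisor $D$ on a smooth projective variety $X$ gives rise to Deligne's bundle $\Omega_X^1(\log D)$ of $1$-forms with logarithmic poles. The \emph{Torelli problem} asks whether the isomorphism class of this bundle determines $D$.

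Much is known on projective space. Dolgachev and Kapranov \cite{DK} and Vall\`es \cite{Va} proved that an arrangement of at least $n+3$ hyperplanes in general position in $\PP^n$ is determined by its bundle, unless the hyperplanes osculate a rational normal curve. Ueda and Yoshinaga \cite{UY} proved that a smooth hypersurface is determined by its bundle if and only if its equation is not of Sebastiani--Thom type, that is, not a sum of two forms in disjoint sets of variables for any choice of coordinates. Other divisors in $\PP^n$ are treated in \cite{An,DS,FMV}.

On other varieties the known results concern special situations. Ballico, Huh and Malaspina \cite{BHM} studied large general arrangements, as well as quadrics and multiprojective spaces. Huh, Marchesi, Pons-Llopis and Vall\`es \cite{HMPV} attached a \emph{generalized logarithmic sheaf} $\Omega_X^1(\log(D,Z))$ to a curve $D$ on a surface and a finite subset $Z\subset D$, possibly empty. They posed the Torelli problem for smooth curves on an arbitrary surface \cite[Question 3.1]{HMPV}, and studied it for curves of low degree on the plane and on cubic surfaces; see also \cite{HJ}. They asked moreover whether the Torelli property can always be achieved by blowing up points outside $D$ \cite[Question 6.1]{HMPV}.

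The goal of this paper is to answer both questions, on every surface, for smooth curves with $D^2>0$ and $K_X+D$ big. If $X$ is not birationally ruled, the second condition follows from the first. For ample curves the answer reads as follows; the full statement is Theorem \ref{main}.

\begin{theorem*}
Let $D$ be a smooth ample curve on a smooth projective surface $X$, with $K_X+D$ big. There is a smooth curve $D'\neq D$ with $\Omega_X^1(\log D')\cong\Omega_X^1(\log D)$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $X=\PP^2$, and $D$ has equation $z^k+b(x,y)=0$ in suitable coordinates.
\item[(b)] There is a finite abelian cover $X\to\PP^2$ branched along tangent lines to a smooth conic, and $D$ is the preimage of one further tangent line.
\end{itemize}
\end{theorem*}

Thus the exception of Ueda and Yoshinaga, and branched covers of the exception of Dolgachev and Kapranov, account for all failures. For instance, on the Fermat quartic surface $\sum x_i^4=0$, the curves $\sum x_i^4/(s-\lambda_i)=0$, for fixed distinct $\lambda_i$ and variable $s$, all have the same logarithmic bundle.

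The proof in \cite{UY} recovers the Jacobian ideal from the bundle by means of the Euler sequence, which is not available on a general surface. We regard instead an isomorphism $\phi:\Omega_X^1(\log D')\to\Omega_X^1(\log D)$ as an operator on rational $1$-forms, with eigenvalues $u_1,u_2$. Although $\phi$ is only assumed to be $\Oo_X$-linear, we show that it satisfies the differential equations
\[
\phi(du_i)=u_i\,du_i .
\]
In other words, it is a Nijenhuis operator; see \cite{BKM}. The use of a pencil of bundle maps in this context is modelled on the local theory of Veronese webs \cite{GZ}. Here the integrability has a global cause, namely the Bogomolov--Sommese vanishing theorem.

The paper is organized as follows. In Section \ref{prelim} we attach to $\phi$ a one-parameter family of curves and a pencil of maps from a jet bundle. In Section \ref{integ} we prove the integrability theorem, and in Section \ref{class} we deduce the classification. In Section \ref{applic} we prove, for $D^2>0$ and $K_X+D$ big, that:
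\begin{itemize}
\item if $Z\ne\emptyset$, the sheaf $\Omega_X^1(\log(D,Z))$ determines $D$, except for cyclic covers on cones with $Z$ a set of ramification points (Corollary \ref{gen});
\item $D$ has the Torelli property on the blow-up of $X$ at one general point (Corollary \ref{onepoint});
\item on K3 surfaces, the only exceptions lie on the Fermat quartic, on the double plane branched along the Fermat sextic, and on Jacobian Kummer surfaces (Corollary \ref{K3}).
\end{itemize}

\section{Preliminaries}\label{prelim}

We work over $\CC$. Unless otherwise stated, surfaces are smooth, connected and projective. Smooth curves are assumed connected. A smooth curve $D\subset X$ is \emph{Torelli} if no other smooth curve on $X$ has an isomorphic logarithmic bundle. We often use that a rational map between vector bundles which is regular and invertible in codimension one is an isomorphism.

Throughout, $D\neq D'$ are smooth curves on a surface $X$, and
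\[
\phi:\Ee'=\Omega_X^1(\log D')\longrightarrow \Ee=\Omega_X^1(\log D)
\]
is an isomorphism. We view $\phi$ as an automorphism of the $\CC(X)$-vector space of rational $1$-forms. In this way it makes sense on every birational model of $X$.

\begin{lemma}\label{lift}
Let $\beta:\widetilde X\to X$ be the blow-up of a point $p\notin D\cup D'$. The isomorphisms $\Omega^1_{\widetilde X}(\log D')\to\Omega^1_{\widetilde X}(\log D)$ are exactly the isomorphisms $\phi:\Ee'\to\Ee$ for which $\phi(p)$ is a homothety.
\end{lemma}

\begin{proof}
An isomorphism on $\widetilde X$ gives one on $X\setminus\{p\}$, hence on $X$. Conversely, take coordinates $x,y$ at $p$ and put $t=y/x$. At the generic point of the exceptional curve, $\Omega^1_{\widetilde X}$ is generated by $\beta^*\Omega^1_X$ and $(dy-t\,dx)/x$. Regard $\phi(p)$ as a constant matrix in the frame $dx,dy$. Since $x\,\Omega^1_{\widetilde X}\subset\beta^*\Omega^1_X$, the operator $\phi-\phi(p)$ preserves $\Omega^1_{\widetilde X}$. The operator $\phi(p)$ does so if and only if $dy-t\,dx$ is an eigenvector for general $t$. Finally, $\det\phi$ is a unit at $p$.
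\end{proof}

\subsection{The characteristic family}

The rational function $h=\det\phi$ has divisor $D'-D$. In particular $D\sim D'$ and $D^2\geq0$. Let $\Ll=\Oo_X(D)$, let $f\in \mathrm H^0(\Ll)$ be an equation of $D$, and put $f'=hf$. The trace of $\phi$ is $g/f$ with $g\in \mathrm H^0(\Ll)$. We set
\[
F(s)=f\det(s-\phi)=fs^2-gs+f',\qquad D_s=\{F(s)=0\},
\]
so that $D_0=D'$ and $D_\infty=D$.

The eigenvalues $u_1,u_2$ of $\phi$ are distinct, because $h$ is not a square in $\CC(X)$. Over the field $\CC(X)(u_1)$ we decompose
\[
\eta:=\frac{dh}{h}=\kappa_1+\kappa_2,\qquad \phi(\kappa_i)=u_i\kappa_i .
\]
If $\kappa_i\neq0$, let $c_i$ be the linear functional on rational forms defined by $c_i\circ\phi=u_ic_i$ and $c_i(\eta)=1$. When both $\kappa_i$ are nonzero, $c_1,c_2$ is the basis dual to $\kappa_1,\kappa_2$.

We write $\rho:Y\to X$ for a surface over $X$ with function field $\CC(X)(u_1)$, on which $u_1,u_2$ are morphisms to $\PP^1$. We are free to blow up $Y$ further.

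\subsection{A pencil of maps from the jet bundle}

Let $\Pp$ be the rank three bundle of $1$-jets of sections of $\Ll$. In a local trivialization of $\Ll$ we have $\Pp=\Oo_X\oplus\Omega_X^1$, and the jet of a section $a$ is $ja=(a,da)$. The formulas
\[
q(a,\omega)=\omega-a\,\frac{df}{f},\qquad q'(a,\omega)=\omega-a\,\frac{df'}{f'}
\]
define global surjections $q:\Pp\to\Ee\otimes\Ll$ and $q':\Pp\to\Ee'\otimes\Ll$. Their kernels are generated by the nowhere vanishing sections $jf$ and $jf'$. Consider the pencil $q_s=sq-\phi q'$, with $q_\infty=q$. Explicitly,
\begin{equation}\label{qs}
q_s(a,\omega)=(s-\phi)\Big(\omega-a\frac{df}{f}\Big)+a\,\phi(\eta).
\end{equation}
The locus in $X\times\PP^1$ where $q_s$ is not surjective is closed, and it misses the fibres over $0$ and $\infty$. As $X$ is projective, \emph{its image in $\PP^1$ is a finite set $\Sigma\subset\CC^*$}. A prime divisor $\Gamma\subset Y$ is called \emph{special for $u_i$} if $u_i(\Gamma)$ is a point of $\Sigma$.

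\begin{lemma}\label{reg}
If $\kappa_i\ne0$ and $\Gamma$ is not special for $u_i$, then $c_i$ is regular on $\rho^*\Ee$ at the generic point of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{qs} we have $c_i(q_{u_i}(a,\omega))=u_ia$. If $u_i$ has no pole along $\Gamma$, then $q_{u_i}$ is surjective at the generic point of $\Gamma$, and the claim follows. Otherwise apply the same argument to $u_i^{-1}q_{u_i}$.
\end{proof}

Since $\det\Pp\cong\det(\Ee\otimes\Ll)$, the $2\times2$ minors of $q_s$ form a section $\sigma(s)$ of $\Pp$, quadratic in $s$. It lies in $\ker q_s$ and vanishes exactly where $q_s$ is not surjective. Its first component is the determinant of $s-\phi:\Omega_X^1\to\Ee$, which is $F(s)$. Solving $q_s\sigma(s)=0$ by \eqref{qs}, and differentiating $F(s)=f(s-u_1)(s-u_2)$, we get
\begin{equation}\label{sigma}
\sigma(s)=F(s)\Big(1,\ \frac{df}{f}-\sum_i\frac{u_i\kappa_i}{s-u_i}\Big),\qquad
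jF(s)=F(s)\Big(1,\ \frac{df}{f}-\sum_i\frac{du_i}{s-u_i}\Big).
\end{equation}

\begin{lemma}\label{span}
Let $x\in X$ be a point with $\sigma(\lambda)(x)\neq0$ for all $\lambda\in\Sigma$. Then the three coefficients of the polynomial $\sigma(s)$ are linearly independent at $x$.
\end{lemma}

\begin{proof}
On $\{x\}\times\PP^1$, the duals of $q_s$ and $\sigma(s)$ give an exact sequence
\[
0\to\Oo(-1)^{\oplus2}\to\Pp_x^\vee\otimes\Oo\to\Oo(2)\to0 .
\]
Hence $\Pp_x^\vee\to \mathrm H^0(\Oo(2))$ is bijective.
\end{proof}

\section{The integrability theorem}\label{integ}

\begin{theorem}\label{nij}
If $K_X+D$ is big, then $\kappa_i=du_i/u_i$ for $i=1,2$. Consequently $\phi(du_i)=u_i\,du_i$ and $\sigma(s)=jF(s)$. For every $s\notin\Sigma$, the divisor $D_s$ is smooth and $\Omega_X^1(\log D_s)\cong\Omega_X^1(\log D)$.
\end{theorem}

The consequences follow from \eqref{sigma}. Indeed, for $s\notin\Sigma$ the jet $jF(s)$ then vanishes nowhere, and
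\[
\Ee\otimes\Ll\cong\Pp/\Oo_X\, jF(s)\cong\Omega_X^1(\log D_s)\otimes\Ll .
\]

One case is immediate. If $\kappa_2=0$, then by \eqref{sigma} the section $\sigma(s)$ vanishes at a general point $x$ for $s=u_2(x)$. So $u_2$ is a constant in $\Sigma$, and $\kappa_1=\eta=du_1/u_1$. The case $\kappa_1=0$ is symmetric. \emph{For the rest of this section we assume that $\kappa_1$ and $\kappa_2$ are nonzero.}

The strategy is to show that the forms $\kappa_i$ vanish along divisors whose size is governed by $K_X+D$. The difference $\kappa_1-du_1/u_1$, if nonzero, will then produce a big line bundle inside a logarithmic cotangent bundle.

\subsection{An estimate along a divisor}

The rational $2$-form
\[
\varpi=\frac{h}{(u_1-u_2)^2}\;\eta\wedge\phi(\eta)
\]
is defined on $X$, and it is nonzero because $\eta\wedge\phi(\eta)=(u_2-u_1)\,\kappa_1\wedge\kappa_2$. Let $2T$ be its divisor as a rational section of $\rho^*\det\Ee$. Thus $T$ is a $\QQ$-divisor on $Y$ with $2T\sim\rho^*(K_X+D)$.

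Let $\Gamma\subset Y$ be a prime divisor, with local ring $R$, uniformizer $t$ and valuation $\ord$. We write $T_\Gamma$ for the coefficient of $\Gamma$ in $T$. For an $R$-lattice $M$, let $\ord_M(\alpha)$ be the largest $n$ with $\alpha\in t^nM$. Put $v_\Gamma=\ord_\Lambda$, where $\Lambda$ is the stalk of $\Omega_Y^1(\log\Gamma)$ at the generic point of $\Gamma$. The lattice $\Lambda$ contains $da/a$ for every nonzero rational function $a$. Hence it contains the stalks $E$ and $E'$ of $\rho^*\Ee$ and $\rho^*\Ee'$.

\begin{lemma}\label{key}
For every prime divisor $\Gamma\subset Y$ there is an index $i$ such that $v_\Gamma(\kappa_i)\geq T_\Gamma$ and such that, if $T_\Gamma>0$, then $\Gamma$ is special for $u_i$.
\end{lemma}

\begin{proof}
Put $w=\ord_{\det E}(\eta\wedge\phi(\eta))$ and $\delta=\ord(u_1-u_2)$, so that
\[
2T_\Gamma=w-2\delta+\ord h .
\]

(a) Suppose that $\Gamma$ is not special for one of the eigenvalues, say $u_1$. Let $z=\ord_E\eta$. We have $q(jf')=f'\eta$ and $q'(jf)=-f\eta$. In a local trivialization of $\Ll$, the orders of these elements in $E$ and in $E'$ respectively are both equal to the order of $jf\wedge jf'$. Therefore
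\[
\ord_E\phi(\eta)=\ord_{E'}\eta=z+\ord h,
\]
and $w\geq 2z+\ord h$. Choose $e\in E$ with $\ord_{\det E}(e\wedge\eta)=z$, and put $c=c_1(e)-c_2(e)$. From $e\wedge\eta=c\,\kappa_1\wedge\kappa_2$ we get
\[
-\ord c=w-\delta-z\geq T_\Gamma .
\]
Now $c\,\kappa_2=c_1(e)\,\eta-e$ lies in $\Lambda$, because $c_1(e)\in R$ by Lemma \ref{reg}. Hence $v_\Gamma(\kappa_2)\geq T_\Gamma$. If $T_\Gamma>0$, then $c_2(e)$ has a pole, so $\Gamma$ is special for $u_2$.

(b) Suppose that $\Gamma$ is special for both eigenvalues. It suffices to prove that
\[
v_\Gamma(\kappa_1)+v_\Gamma(\kappa_2)\geq 2T_\Gamma .
\]
Let $\ell$ and $\ell'$ be the colengths of $E$ and $E'$ in $\Lambda$. Since $\phi(E')=E$, we have $\ell-\ell'=\ord h$. As $t^{\ell'}\Lambda\subset E'$, the operator $t^{\ell'}\phi$ preserves $\Lambda$. Its eigenvalues therefore lie in $R$, and $t^{\ell'}(\phi-u_2)$ preserves $\Lambda$ as well.

Let $\widehat\kappa_i=t^{-v_\Gamma(\kappa_i)}\kappa_i$ and $\theta=\ord_{\det\Lambda}(\widehat\kappa_1\wedge\widehat\kappa_2)$. Complete $\widehat\kappa_2$ to a basis $\omega,\widehat\kappa_2$ of $\Lambda$. Then
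\[
(\phi-u_2)\,\omega=(u_1-u_2)\,\frac{\omega\wedge\widehat\kappa_2}{\widehat\kappa_1\wedge\widehat\kappa_2}\,\widehat\kappa_1,
\]
so $\theta\leq\delta+\ell'$. Finally,
\[
v_\Gamma(\kappa_1)+v_\Gamma(\kappa_2)=(w-\delta+\ell)-\theta\geq w-2\delta+\ell-\ell'=2T_\Gamma.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{nij}}

We use the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}: if $\Delta$ is a simple normal crossing divisor on a smooth projective variety $Y$, then every invertible subsheaf of $\Omega_Y^1(\log\Delta)$ has Iitaka dimension at most one.

Since $h=u_1u_2$, we can define
\[
\nu=\kappa_1-\frac{du_1}{u_1}=-\Big(\kappa_2-\frac{du_2}{u_2}\Big).
\]
Assume that $\nu\neq0$. After blowing up $Y$, there is a simple normal crossing divisor $\Delta$ containing the support of $T$, the poles of $\nu$, and the fibres over $\Sigma$ of the nonconstant $u_i$. Put
\[
V=\sum_{\Gamma\subset\Delta}v_\Gamma(\nu)\,\Gamma .
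\]
Multiplication by $\nu$ embeds $\Oo_Y(V)$ in $\Omega_Y^1(\log\Delta)$, so $V$ is not big. On the other hand $T$ is big, so by Kodaira's lemma there is an ample $\QQ$-divisor $P\leq T$. Call a prime divisor $\Gamma$ \emph{bad} if $P_\Gamma>V_\Gamma$. Bad divisors exist because $V$ is not big. They are contained in $\Delta$, because the coefficients of $P$ outside $\Delta$ are nonpositive.

Let $\Gamma$ be bad, and take $i$ as in Lemma \ref{key}. Then $v_\Gamma(\nu)<T_\Gamma\leq v_\Gamma(\kappa_i)$. Hence, up to sign, \emph{$\nu$ and $du_i/u_i$ have the same leading term along $\Gamma$}. In particular $u_i$ is not constant, and $V_\Gamma=v_\Gamma(du_i/u_i)\geq0$. It follows that $T_\Gamma>0$, so $\Gamma$ is a component of a fibre $\Phi=u_i^*(\lambda)$ with $\lambda\in\Sigma$. As $\lambda\neq0,\infty$, its multiplicity in this fibre is
\[
m=v_\Gamma(du_i/u_i)=V_\Gamma\geq1 .
\]

Now choose a bad $\Gamma$ for which the ratio $r=P_\Gamma/V_\Gamma>1$ is maximal, and let $i$, $\Phi$, $m$ be as above. We claim that
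\begin{equation}\label{neigh}
P_{\Gamma'}\leq r\,\Phi_{\Gamma'}\qquad\text{for every prime divisor $\Gamma'\neq\Gamma$ meeting $\Gamma$.}
\end{equation}
This is clear if $\Gamma'\not\subset\Delta$. Otherwise take coordinates at an intersection point with $\Gamma=\{x=0\}$ and $\Gamma'=\{y=0\}$, and put $m'=\Phi_{\Gamma'}\geq 0$. Then
\[
u_i-\lambda=x^my^{m'}\cdot(\text{unit}),\qquad
\nu=x^my^{V_{\Gamma'}}\Big(a\,\frac{dx}{x}+b\,\frac{dy}{y}\Big),
\]
with $a,b$ regular. Comparing the coefficients of $x^m\,dx/x$ in $\nu$ and $du_i/u_i$ along $\Gamma$, we find that $y^{V_{\Gamma'}}a(0,y)$ is a unit times $y^{m'}$. Thus $V_{\Gamma'}\leq m'$. If $\Gamma'$ is bad, then $P_{\Gamma'}\leq rV_{\Gamma'}$, and otherwise $P_{\Gamma'}\leq V_{\Gamma'}$. In both cases \eqref{neigh} follows.

The coefficient of $\Gamma$ in $P-r\Phi$ is zero, and $\Phi\cdot\Gamma=0$. So \eqref{neigh} gives
\[
P\cdot\Gamma=(P-r\Phi)\cdot\Gamma\leq0,
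\]
contradicting the ampleness of $P$. Hence $\nu=0$. \qed

\section{Curves without the Torelli property}\label{class}

\subsection{Two constructions}

Identify $\PP^2$ with the space of polynomials $as^2-bs+c$ up to scalars, and let $Q$ be the discriminant conic. Its tangent lines are $H_s=\{as^2-bs+c=0\}$ and $H_\infty=\{a=0\}$. A point of $Q$ lies on one of them, and any other point lies on two. By a theorem of Zariski, the complement of finitely many lines, no three of them concurrent, has abelian fundamental group; see \cite{Za,Fu}. So a finite normal cover of $\PP^2$ branched along tangent lines to $Q$ is Galois, with abelian group. Covers of this kind are quotients of the Kummer covers of Hirzebruch \cite{Hi}.

\begin{definition}
Let $\pi:X\to\PP^2$ be a finite morphism from a smooth surface, \'etale outside finitely many lines $H_\lambda$ with $\lambda\neq0,\infty$. Put $D=\pi^*H_\infty$ and $D'=\pi^*H_0$. We call $(X,D,D')$ a \emph{Kummer triple}. Its \emph{standard operator} is defined by $\phi(du_i)=u_i\,du_i$, where $u_1,u_2$ are the roots of $as^2-bs+c$.
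\end{definition}

\begin{definition}
Let $\Nn$ be an ample line bundle on a smooth projective curve $B$, and let $b\in \mathrm H^0(\Nn^k)$, with $k\geq2$, have simple zeros. Let $X$ be the minimal resolution of the projective cone $\Tot(\Nn)\cup\{\text{vertex}\}$. Thus $X=\PP^2$ if $(B,\Nn)=(\PP^1,\Oo(1))$, and $X=\PP(\Oo_B\oplus\Nn)$ otherwise. With $z$ the tautological section on $\Tot(\Nn)$, and $a\neq a'$ nonzero constants, put
\[
D=\{z^k+ab=0\},\qquad D'=\{z^k+a'b=0\},\qquad u=\frac{z^k+a'b}{z^k+ab}.
\]
We call $(X,D,D')$ a \emph{cyclic triple}. Its \emph{standard operator} is the identity on forms pulled back from $B$, and sends $du$ to $u\,du$.
\end{definition}

\begin{proposition}\label{models}
For a Kummer or cyclic triple, the curves $D,D'$ are smooth, and the standard operator is an isomorphism $\Omega_X^1(\log D')\to\Omega_X^1(\log D)$.
\end{proposition}

\begin{proof}
In both cases the curves are nef and big, hence connected. For a Kummer triple, use the affine coordinates $b=u_1+u_2$ and $c=u_1u_2$. Then
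\[
\phi(db)=b\,db-dc,\qquad \phi(dc/c)=db .
\]
So $\phi$ is an isomorphism at the points outside $D$ where $\pi$ is \'etale. The substitution $s\mapsto1/s$ exchanges $D$ with $D'$ and $\phi$ with $\phi^{-1}$, which takes care of the generic point of $D$. Over a point of a branch line $H_\lambda$ lying neither on $Q$ nor on another branch line, $X$ has coordinates $(t,u_2)$ with $u_1=\lambda+t^n$. This shows that $D$ and $D'$ are smooth. It also shows that $\phi=\mathrm{diag}(u_1,u_2)$ is invertible at general points over $H_\lambda$.

For a cyclic triple, the curves are smooth because $b$ has simple zeros. By Lemma \ref{lift} we may work on $\PP(\Oo_B\oplus\Nn)$. Let $x$ be a local coordinate on $B$. Where $b\ne0$, trivialize $\Nn$ analytically so that $b=1$. Then $\phi=\mathrm{diag}(1,u)$ in the frames $(dx,dz)$ and $(dx,d(1/z))$, so it is an isomorphism. Near a zero of $b$ we may take $b=x$. With $f=z^k+ax$ and $f'=z^k+a'x$, one computes
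\begin{equation}\label{local}
\phi\Big(\frac{df'}{f'}\Big)=\frac{df}{f},\qquad
\phi(dz)=\frac{a'}{a}\,dz-\frac{a'-a}{ka}\,z\,\frac{df}{f}.
\end{equation}
Thus $\phi$ sends a frame of $\Ee'$ to a frame of $\Ee$.
\end{proof}

A blow-up is \emph{admissible} if its centre is a point outside $D\cup D'$ at which $\phi$ is a homothety. We can now state the main result.

\begin{theorem}\label{main}
Let $D\neq D'$ be smooth curves on a smooth projective surface $X$, with $D^2>0$ and $K_X+D$ big. Then $\Omega_X^1(\log D)\cong\Omega_X^1(\log D')$ if and only if $(X,D,D')$ is obtained from a Kummer triple or a cyclic triple by a possibly empty sequence of blow-ups admissible for the standard operator. Every isomorphism is a constant multiple of the standard operator of such a presentation.
\end{theorem}

If $D$ is ample, no curve is disjoint from it. So there are no blow-ups, and a cyclic triple must have $X=\PP^2$. This gives the theorem of the Introduction.

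Sufficiency follows from Proposition \ref{models} and Lemma \ref{lift}. For necessity, fix $\phi$. By Theorem \ref{nij}, either $\kappa_1,\kappa_2$ are both nonzero and $du_1\wedge du_2\neq0$, or one eigenvalue is constant. Note that $D$ has genus at least two, since $(K_X+D)\cdot D>0$.

In both cases we resolve the base scheme of a linear system containing $D$ and $D'$. At a base point $p$ its ideal is $(x,y^n)$, where $D=\{x=0\}$. It is resolved by $n$ successive blow-ups along $D$, or equivalently along any member smooth at $p$. Denote the resolution of all base points by $\beta:\widetilde X\to X$. Over $p$ lies a chain of $n$ rational curves. The moving part of the system has degree one on the last curve $\Gamma_p$, and degree zero on the others. The strict transform $\widetilde D$ is a member of the moving part, and
\begin{equation}\label{crepant}
K_{\widetilde X}+\widetilde D=\beta^*(K_X+D).
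\end{equation}

\subsection{The case of two independent eigenvalues}\label{net}

Here $(f:g:f')$ defines a surjective morphism $\pi:\widetilde X\to\PP^2$, and $D_s$ corresponds to $H_s$. Let
\[
\widetilde X\xrightarrow{\ \tau\ }X_0\xrightarrow{\ \pi_0\ }\PP^2
\]
be its Stein factorization. Each $\Gamma_p$ maps isomorphically onto a line $\ell_p\ne H_0,H_\infty$.

\smallskip
\noindent\textbf{Step 1.} \emph{The cover $\pi_0$ is \'etale outside the lines $H_\lambda$, $\lambda\in\Sigma$.}

By Lemma \ref{span} and Theorem \ref{nij}, the jets $jf,jg,jf'$ are independent outside $\bigcup_{\lambda\in\Sigma}D_\lambda$, so $\pi$ is \'etale there. By purity of the branch locus, it remains to consider a curve $\Gamma_p$ such that $\ell_p$ is none of these lines. At a general point of $\ell_p$, the functions $u_1,u_2$ are local coordinates on $\PP^2$ with values in $\CC^*\setminus\Sigma$. By Lemma \ref{reg} and \eqref{crepant}, the functional $c_1\wedge c_2$ is regular on $\Omega^2_{\widetilde X}$ at a general point of $\Gamma_p$. So the dual form $du_1\wedge du_2/(u_1u_2)$ does not vanish there, and $\pi$ is unramified along $\Gamma_p$.

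Thus $\pi_0$ is an abelian cover. Let $n_\lambda$ be its ramification index over $H_\lambda$, and let $\Sigma_0=\{\lambda:n_\lambda\geq2\}$. The map $D\to H_\infty$ has at most $|\Sigma_0|$ branch points and $D$ is not rational, so $|\Sigma_0|\geq3$. Over a point lying on only one branch line $H_\lambda$, the surface $X_0$ is smooth and $\pi_0^*H_\lambda$ is $n_\lambda$ times a smooth curve.

\smallskip
\noindent\textbf{Step 2.} \emph{No curve of $X$ is contracted to a point outside $Q$.}

Let $\Gamma$ be such a curve. It is neither $D$ nor $D'$, since these map onto lines. At a general point of $\Gamma$, the operator $\phi$ is regular with distinct eigenvalues, so it has two distinct eigenlines. But $u_i$ is constant on $\Gamma$. If $t$ is a local equation of $\Gamma$, then $u_i=\text{constant}+t^{m_i}\cdot(\text{unit})$, and the eigenform $t^{1-m_i}du_i$ is a nonzero multiple of $dt$ along $\Gamma$. So both eigenlines are conormal to $\Gamma$, a contradiction.

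\smallskip
\noindent\textbf{Step 3.} \emph{There are no base points.}

Suppose that $p$ is one. Let $\lambda\in\Sigma_0$ with $H_\lambda\neq\ell_p$, and let $y\in\Gamma_p$ lie over $\ell_p\cap H_\lambda$. The divisor $\pi^*H_\lambda$ meets $\Gamma_p$ at $y$ with multiplicity one. In particular it is not divisible by $n_\lambda$ near $y$. So $\pi(y)$ lies on a second branch line, and hence outside $Q$.

Moreover, the component of $\pi^*H_\lambda$ through $y$ has multiplicity one, so it is contracted by $\pi$. By Step 2 it is $\beta$-exceptional. It is therefore the neighbour of $\Gamma_p$ in the chain over $p$, and $y$ does not depend on $\lambda$. Thus all the branch lines pass through the point $\pi(y)\in\ell_p$. This is impossible, since $|\Sigma_0|\geq3$.

\smallskip
Hence $\widetilde X=X$. By Step 2, $\tau$ is an isomorphism over $\PP^2\setminus Q$. Over $Q$, the surface $X_0$ is smooth by Step 1. So $X_0$ is smooth and carries a Kummer triple, whose standard operator is $\phi$ by Theorem \ref{nij}. The morphism $\tau$ is a composition of blow-ups. Their centres avoid the two curves, because the total transforms $D,D'$ are smooth. They are admissible by Lemma \ref{lift}.

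\subsection{The case of a constant eigenvalue}\label{pencil}

Rescale $\phi$ so that $u_2=1$, and put $u=u_1=f'/f$. Let $C_s=\{sf-f'=0\}$, and let $u:\widetilde X\to\PP^1$ be the resolved pencil. The curves $\Gamma_p$ are sections of it. There is a rational vector field $\xi=c_1/u$ with
\begin{equation}\label{xi}
\xi(u)=1,\qquad \phi(\alpha)=\alpha+(u-1)\,\alpha(\xi)\,du .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{The poles of $\xi$.}

The operator $\phi$ on $\Omega^1_X$ is regular outside $D$, and has a simple pole along $D$. By \eqref{xi}, we get the following.
\begin{itemize}
\item $\xi$ is regular along the curves of $X$ on which $u$ is nonconstant.
\item $u^2\xi$ is regular along $D$.
\item Along a component of multiplicity $m$ of $C_s$, with $s\neq\infty$, the field $(u-1)\xi$ has a pole of order at most $m-1$.
\end{itemize}
Furthermore, $\xi$ is regular and tangent to $\Gamma_p$ at a general point of $\Gamma_p$. Indeed, write $x=y^nx'$ in the notation above, so that $\Gamma_p=\{y=0\}$ and $(u,y)$ are local coordinates. By Lemma \ref{reg}, $\xi$ takes regular values on $dy$ and on $dx/x=dx'/x'+n\,dy/y$. The first fact and $\xi(u)=1$ show that $\xi$ is regular. The second then shows that $y$ divides $\xi(y)$.

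Thus $\xi$ defines a flat holomorphic connection on $\widetilde X\to\PP^1$ over the open set $U$ of smooth fibres, and the sections $\Gamma_p$ are horizontal.

\smallskip
\noindent\textbf{Step 2.} \emph{The monodromy.}

The monodromy group $G\subset\Aut(D)$ is finite and fixes every base point. Base points exist because $D^2>0$. So $G$ acts faithfully on a tangent line of $D$, and is cyclic, say of order $k$. The family becomes a product on the corresponding cover of $U$. This trivialization is algebraic, since the scheme of isomorphisms between curves of genus at least two is finite over the base. The leaves of $\xi$ are therefore the fibres of a rational map
\[
r:X\dashrightarrow B=D/G .
\]
If $k=1$, the closures $C$ of general leaves are rational curves covering $\widetilde X$, with $\widetilde D\cdot C=1$ and $K_{\widetilde X}\cdot C\leq-2$. This contradicts the bigness of \eqref{crepant}. So $k\geq2$, and at least two local monodromies are nontrivial.

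Suppose that $s\neq1$ and that $C_s$ is smooth at a base point $p$. By Step 1, the connection is regular near the point of $\Gamma_p$ over $s$. So the local monodromy around $s$ is the identity near $p$, and hence is trivial. At most one member of the pencil is singular at $p$. Consequently the monodromy is nontrivial around exactly two values $1$ and $\mu$, and $C_\mu$ is the only member singular at any base point.

Put $w=(u-\mu)/(u-1)$. The smooth completion of a general leaf is a projective line, on which $w$ is the $k$-th power of a coordinate.

\smallskip
\noindent\textbf{Step 3.} \emph{The member $C_\mu$.}

Let $\zeta$ be the constant multiple of $(u-1)(u-\mu)\xi$ with $\zeta(w)=w$. By Steps 1 and 2, it is regular near $C_\mu$ and vanishes on $C_\mu$. At a point of $C_\mu$ write $w=A/A'$, where $A$ and $A'$ are local equations of $C_\mu$ and $C_1$. We have
\[
\frac{\zeta(A)}{A}=1+\frac{\zeta(A')}{A'} .
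\]
Both sides are regular, since $A$ and $A'$ are coprime, and the right-hand side equals $1$ on $C_\mu$. Factor $A=\prod A_j^{m_j}$ into analytic branches, and write $\zeta=(\prod A_j)\,\zeta'$. Then
\[
\sum_j m_j\,\zeta'(A_j)\prod_{l\neq j}A_l
\]
is a unit. Hence there is only one branch, it is smooth, and $\zeta'$ is transverse to it.

The support $B_0$ of $C_\mu$ is thus smooth, and it is connected because $C_\mu$ is nef and big. Near $B_0$ the foliation is regular and transverse to $B_0$, so $r$ is a morphism there. A general leaf has only one point with $w=0$, so $r$ identifies $B_0$ with $B$. Near $B_0$, the curve $C_1$ is smooth and tangent to $\zeta'$. It therefore equals $r^*\mathfrak b$ there, for a reduced divisor $\mathfrak b\neq0$ on $B$.

\smallskip
\noindent\textbf{Step 4.} \emph{The cone.}

By Step 2, we have $\CC(X)=\CC(B)(z)$ with $z^k=wb$ for some $b\in\CC(B)$. Near $B_0$ the divisor of $w$ is $kB_0-r^*\mathfrak b$. Hence $\dv b=\mathfrak b+k\mathfrak n$ for a divisor $\mathfrak n$ on $B$, and $\dv z=B_0+r^*\mathfrak n$ near $B_0$.

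Put $\Nn=\Oo_B(-\mathfrak n)$. Then $b$ is a section of $\Nn^k$ with divisor $\mathfrak b$, so $\Nn$ is ample. The birational map $(r,z)$ identifies a neighbourhood of $B_0$ with a neighbourhood of the zero section in the cone $X_0=\Tot(\Nn)\cup\{\text{vertex}\}$. The complement of the zero section in $X_0$ is affine. So the exceptional curves arising in a resolution of indeterminacies are mapped to points, and $X\to X_0$ is a morphism.

This morphism factors through the minimal resolution of $X_0$. The pencil $\{C_s\}$ is the pull-back of $\langle z^k,b\rangle$, which has no fixed part on $X$. Hence $D$ and $D'$ are the total transforms of the curves of a cyclic triple. By \eqref{xi}, its standard operator is $\phi$. As before, the blow-ups are admissible. This completes the proof of Theorem \ref{main}. \qed

\medskip
Curves with $D^2<0$ do not move, so they are Torelli. For $D^2=0$ we obtain the following necessary condition.

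\begin{proposition}\label{zero}
Suppose that $D^2=0$, that $K_X+D$ is big, and that $D$ is not Torelli. Then $D$ is a fibre of an isotrivial fibration $X\to\PP^1$, all of whose fibres but at most one have smooth support.
\end{proposition}

\begin{proof}
Here $D\cap D'=\emptyset$ and $\mathrm h^0(\Ll)=2$, so $du_1\wedge du_2=0$. By Theorem \ref{nij}, one eigenvalue is constant, and \eqref{xi} holds after rescaling. The connection of Step 1 above gives the isotriviality. Where $u\neq1,\infty$, the eigenvalues of $\phi$ are distinct, so the eigenline containing $du$ is a subbundle of $\Omega_X^1$. The foliation by fibres is therefore regular there.
\end{proof}

\section{Applications}\label{applic}

\subsection{Generalized logarithmic sheaves}

For a finite set $Z\subset D$, the sheaf $\Omega_X^1(\log(D,Z))$ is the kernel of the residue map $\Omega_X^1(\log D)\to\Oo_Z$; see \cite[Proposition 2.9 and Remark 2.10]{HMPV}. The next result answers \cite[Question 3.1]{HMPV} when $Z\neq\emptyset$ and $K_X+D$ is big. The exception has the same shape as the one found for plane cubics in \cite[Theorem 4.11]{HMPV}.

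\begin{corollary}\label{gen}
Let $D\neq D'$ be smooth curves containing a nonempty finite set $Z$, with $K_X+D$ big. Then $\Omega_X^1(\log(D,Z))\cong\Omega_X^1(\log(D',Z))$ if and only if $(X,D,D')$ is obtained from a cyclic triple by admissible blow-ups. In that case $Z$ consists of ramification points of $D\to B$.
\end{corollary}

\begin{proof}
An isomorphism extends to an isomorphism $\phi:\Ee'\to\Ee$ of the double duals, and $D^2=D\cdot D'>0$. For every $s$, the operator $s-\phi$ maps $\Omega_X^1$ into $\Omega_X^1(\log(D,Z))$. Hence $F(s)$ vanishes on $Z$. By Step 3 of Subsection \ref{net}, the eigenvalues cannot be independent, so we are in the cyclic case.

Conversely, for a cyclic triple we have $D\cap D'=\{z=b=0\}$. By \eqref{local}, the standard operator preserves the residue at each of these points.
\end{proof}

\subsection{Blowing up points outside the divisor}

We now answer \cite[Question 6.1]{HMPV} for smooth curves with $K_X+D$ big, using a number of points that depends neither on $X$ nor on $D$.

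\begin{corollary}\label{onepoint}
Let $D$ be a smooth curve with $K_X+D$ big. If $D^2>0$, then $D$ is Torelli on the blow-up of $X$ at one general point. If $D^2=0$, then $D$ is Torelli on the blow-up at two general points.
\end{corollary}

\begin{proof}
A smooth curve $D'$ on the blow-up with the same bundle as $D$ is linearly equivalent to $D$, so it misses the exceptional curves. By Lemma \ref{lift}, if $D'\neq D$ we get an isomorphism $\phi$ on $X$ which is a homothety at the centres.

Let $D^2>0$, and assume that $D$ is not Torelli on $X$. Let $\tau:X\to X_0$ be the morphism to the abelian cover or to the cone constructed in Section \ref{class}. Since $D$ is the pull-back of an ample divisor, $X_0=\operatorname{Proj}\bigoplus_m \mathrm H^0(\Ll^m)$. So $\tau$ does not depend on $D'$ or on $\phi$. The group $\Aut(X_0,D)$ is finite, because a variety of log general type has only finitely many proper birational self-maps \cite[Theorem 11.12]{Ii}. Take $p\notin D$ outside the exceptional locus of $\tau$, and such that $\tau(p)$ has trivial stabilizer in this group.

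Suppose that $\phi(p)=\lambda\cdot\mathrm{id}$. In the Kummer case, $q_\lambda$ has rank at most one at $p$ by \eqref{qs}, so $jF(\lambda)$ vanishes at $p$. Then the Galois cover $\pi_0$ is ramified at $\tau(p)$, contrary to the choice of $p$. In the cyclic case, the formulas in the proof of Proposition \ref{models} show that $\phi$ is a homothety at no point of $\Tot(\Nn)\setminus(D\cup D')$. So $\tau(p)$ is the vertex. It is fixed by multiplication of $z$ by the $k$-th roots of unity, again a contradiction.

If $D^2=0$, then \eqref{xi} shows that $\phi$ can be a homothety only at points of a single member of the pencil $|D|$. So two points on different members suffice.
\end{proof}

\subsection{Surfaces that are not ruled}

If $X$ is not birationally ruled, then $K_X$ is pseudo-effective. So $K_X+D$ is big as soon as $D^2>0$, and only Kummer triples can occur.

\begin{corollary}
Let $X$ be a surface that is not birationally ruled, and whose fundamental group is infinite or nonabelian. Then every smooth curve on $X$ with positive self-intersection is Torelli.
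\end{corollary}

\begin{proof}
For a Kummer triple, the complement of the branch lines has abelian fundamental group, generated by meridians $\gamma_\lambda$. The group $\pi_1(X)$ is a quotient of a finite index subgroup of it, in which all the $n_\lambda\gamma_\lambda$ vanish. Hence it is finite and abelian.
\end{proof}

\begin{corollary}\label{K3}
A smooth curve $D$ of genus at least two on a K3 surface $X$ fails to be Torelli if and only if $(X,D)$ is isomorphic to a pair in the following table, for suitable constants $a_i$, distinct $\lambda_i$, and $s\neq\lambda_i$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
X & D & \text{genus}\\ \hline
\sum_{i=1}^4x_i^4=0\ \text{ in }\PP^3 & \sum a_ix_i^4=0 & 33\\
y^2=\sum_{i=1}^3x_i^6\ \text{ in }\PP(1,1,1,3) & \sum a_ix_i^6=0 & 37\\
\sum_{i=1}^6\lambda_i^jx_i^2=0\ \ (j=0,1,2)\ \text{ in }\PP^5 & \sum x_i^2/(s-\lambda_i)=0 & 17
\end{array}
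\]
\end{corollary}

The surfaces in the last row are the classical smooth models of the Kummer surfaces of genus two curves.

\begin{proof}
Since $X$ is minimal, $D$ fails to be Torelli exactly when it belongs to a Kummer triple on $X$. Let $\gamma_1,\dots,\gamma_m$ be the local monodromies around the branch lines, of orders $n_i\geq2$. We have $\sum\gamma_i=0$, and $K_X=0$ gives $\sum(1-1/n_i)=3$.

For $i\neq j$, an element of $\langle\gamma_i\rangle\cap\langle\gamma_j\rangle$ fixes two distinct intersecting curves pointwise. Fixed loci on a smooth surface are smooth, so this element is trivial. Multiplying $\sum\gamma_i=0$ by $\operatorname{lcm}(n_l:l\neq i,j)$, we deduce that
\begin{equation}\label{lcm}
n_i\ \text{ divides }\ \operatorname{lcm}(n_l:l\neq i,j)\qquad\text{for all }i\neq j.
\end{equation}

Clearly $4\leq m\leq6$. For $m=6$, all the $n_i$ equal $2$. For $m=5$, the solutions are $(2,2,2,3,6)$, $(2,2,2,4,4)$ and $(2,2,3,3,3)$, and they violate \eqref{lcm}. For $m=4$, the solutions are $(4,4,4,4)$, $(2,6,6,6)$, and the following twelve, which violate \eqref{lcm}:
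\begin{gather*}
(2,3,7,42),\ (2,3,8,24),\ (2,3,9,18),\ (2,3,10,15),\ (2,3,12,12),\ (2,4,5,20),\\
(2,4,6,12),\ (2,4,8,8),\ (2,5,5,10),\ (3,3,4,12),\ (3,3,6,6),\ (3,4,4,6).
\end{gather*}

The maximal abelian cover with indices $n_i$ is \'etale over $X$ by purity, hence equal to $X$. It is obtained by extracting $n_i$-th roots of the equations of the branch lines. This gives the three surfaces of the table, whose degrees over $\PP^2$ are $64$, $72$ and $32$. These degrees equal $D^2$ and determine the genus.

In the first two rows, $D$ is the preimage of a line. It is smooth exactly when this line and the four branch lines are in general position, and five such lines are always tangent to a smooth conic. In the last row, put $x_i^2=F(\lambda_i)/\prod_{l\neq i}(\lambda_i-\lambda_l)$. The equations of $X$ and of the preimage of $H_s$ then follow from Lagrange interpolation, after a change of the parameter that makes $s$ finite.
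\end{proof}

\section{Final remarks and further questions}

(i) We have not classified the curves for which $K_X+D$ is not big. For ample $D$ these are the exceptions of adjunction theory \cite{BS}: plane curves of degree at most three, sections of $\PP^1$-bundles, bisections of conic bundles, and anticanonical curves on del Pezzo surfaces. Singular curves are not treated either. The finiteness of $\Sigma$ uses that $jf$ and $jf'$ vanish nowhere.

(ii) Theorem \ref{nij} also describes the map $D\mapsto\Omega_X^1(\log D)$ on the smooth members of a linear system $|\Ll|$ with $K_X+\Ll$ big. Any two points of a fibre are joined by a line or a conic of $|\Ll|$ whose general point lies in that fibre. In particular, a fibre with an isolated point is a single point.

(iii) The construction of Kummer triples works in every dimension, with $\PP^n=\operatorname{Sym}^n\PP^1$ and the hyperplanes osculating a rational normal curve. Our proof of integrability does not extend directly, because it reduces the obstruction to the single form $\nu$.

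\begin{question}
Let $D$ be a smooth ample divisor on a smooth projective variety $X$ of dimension $n\geq3$, with $K_X+D$ big, and suppose that $\Omega_X^1(\log D)$ does not determine $D$. Must $X$ be either $\PP^n$ or an abelian cover of $\PP^n$ branched along hyperplanes osculating a rational normal curve?
\end{question}

\end{document}
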